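\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title{$q$-deformed quadratic irrationals of bounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$q$-analogues, quadratic irrationals, continued fractions, modular group, hyperelliptic curves, Pell equation, logarithmic energy}

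\begin{abstract}
Leclere and Morier-Genoud showed that the $q$-deformation of a real quadratic irrational has the form $(\Rc\pm\sqrt\Pc)/\Sc$ for some polynomials $\Rc,\Pc,\Sc$. We prove that a bound on the degree of $\Pc$ alone leaves only finitely many quadratic irrationals modulo $\PSL(2,\Z)$, and we bound their periods explicitly. In particular, a quadratic function field contains the $q$-deformations of only finitely many classes. The least possible degree of $\Pc$ grows linearly with the sum of the terms of the period when the number of these terms is fixed. It also does so, with the optimal constant, for almost all classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Morier-Genoud and Ovsienko \cite{MGO1,MGO2} attached to each real number $x$ a Laurent series $[x]_q$ with integer coefficients. Leclere and Morier-Genoud \cite[Theorem 2]{LMG} proved that, for a quadratic irrational $x$, this series solves a quadratic equation over $\Z[q]$, and that
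\begin{equation}\label{radical}
[x]_q=\frac{\Rc\pm\sqrt{\Pc}}{\Sc},\qquad \Rc,\Pc,\Sc\in\Z[q],
\end{equation}
with $\Pc$ palindromic. Each quadratic irrational therefore has a function field $K_x:=\Q(q,[x]_q)$. It depends only on the \emph{class} of $x$, that is, on its orbit under $\PSL(2,\Z)$.

The polynomial $\Pc$ built in \cite{LMG} may have square factors, and this leaves two questions open.

(1) How small can the degree of $\Pc$ in \eqref{radical} be?

(2) How many classes can share the same field $K_x$?

At $q=1$ the number under the radical says little about the class. Every field $\Q(\sqrt p)$ contains infinitely many classes, even with uniformly bounded partial quotients \cite{McM}. Our main result shows that the deformation behaves in the opposite way.

\begin{thm}\label{finite}
For every $d$, there are only finitely many classes of quadratic irrationals $x$ such that $[x]_q=(\Rc\pm\sqrt\Pc)/\Sc$ with $\Rc,\Pc,\Sc\in\C[q]$ and $\deg\Pc\le d$. In particular, each quadratic extension of $\Q(q)$ is the field $K_x$ of at most finitely many classes.
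\end{thm}

No restriction is placed on $\Rc$ and $\Sc$. For instance, given $x$, the series $[nx]_q$ is a rational function of $q$ and $[x]_q$ for only finitely many integers $n$.

The theorem is effective. We use the following invariants of a class.
\begin{itemize}
\item The \emph{genus} $g(x)$ is the genus of $K_x$. The least possible degree of $\Pc$ is $2g(x)+2$.
\item Write the quadratic equation of $[x]_q$ with coprime coefficients in $\Z[q]$, and remove the powers of $q$ from its discriminant. We obtain a polynomial $\Delta_x$, whose degree is denoted by $2h(x)$.
\item Let $(a_1,\ldots,a_{2m})$ be the shortest period with an even number of terms in the regular continued fraction of $x$. The \emph{length} of $x$ is $\ell(x):=a_1+\cdots+a_{2m}$.
\end{itemize}
The formulas of \cite{LMG} give $g(x)<h(x)\le\ell(x)$. We prove inequalities in the other direction.

\begin{thm}\label{effective}
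Every quadratic irrational $x$ satisfies
\begin{itemize}
\item[(i)] $h(x)\le 10^{50\,g(x)}$;
\item[(ii)] $\ell(x)\le 2^{h(x)}$.
\end{itemize}
\end{thm}

We expect that $g(x)\ge c\,\ell(x)$ for an absolute constant $c>0$. We have not been able to prove this for all $x$, but we obtain a linear bound in two situations.

\begin{thm}\label{linear}
\textup{(i)} If the above period of $x$ has $2m$ terms, then
$$\ell(x)\le 9^m\,(g(x)+2m+3).$$

\textup{(ii)} Fix $0<\varepsilon\le1$. Among the classes with $\ell(x)=N$, the proportion of those with $g(x)\le(1-\varepsilon)N$ is at most $2^{-\varepsilon N/8+o(N)}$ as $N\to\infty$.
\end{thm}

Since $g(x)<\ell(x)$, part (ii) says that $g(x)\sim\ell(x)$ for almost all classes. For some fields question (2) has an exact answer.

\begin{thm}\label{metal}
\textup{(i)} If $K_x=K_y$, then the periods of $x$ and $y$ have the same arithmetic mean and the same smallest term. In particular, if $y=[a,a,a,\ldots]$, then $K_x=K_y$ only when $x$ is in the class of $y$.

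\textup{(ii)} One always has $g(x)\ge1$, with equality exactly for the class of $\frac{1+\sqrt5}{2}$.
\end{thm}

The results of \cite{LMG} have been developed in several directions. The modular action was extended to determinant $-1$ in \cite{Jou}, the unimodality of the traces was settled in \cite{KOR}, and cubic irrationals were considered in \cite{OU}. The zeros of $\Pc$ have been studied in connection with radii of convergence, see \cite{LMGOV,Ped} and, for arbitrary real numbers, \cite{Eti,EO}. We know of no earlier general lower bound for the genus that tends to infinity.

Two of our tools are known properties of the deformed modular group. The first is Squier's unitarity of the Burau representation \cite{Squ}, which Etingof applied to $q$-rationals on the unit circle \cite[\S7]{Eti}. The second is that a continued fraction can be recovered from its $q$-deformation modulo $2$ \cite[\S8]{Eti}. We reprove the forms that we need. Unitarity keeps the zeros of $\Delta_x$ away from an arc of the unit circle. A Pell equation places these zeros on a set of capacity one containing that arc. An argument going back to Fekete \cite{Fek} then bounds their number.

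In Section \ref{secmat} we collect the properties of the deformed matrices and prove Theorem \ref{effective} (ii).

In Section \ref{secpell} we study the Pell equation and prove Theorems \ref{effective} (i) and \ref{finite}.

In Section \ref{seclin} we prove Theorem \ref{linear}.

In Section \ref{secex} we prove Theorem \ref{metal} and give examples.

\section{$q$-deformed matrices and the equation of $[x]_q$}\label{secmat}

\subsection{Words in $R$ and $L$}
Let $[a]_q=1+q+\cdots+q^{a-1}$. The standard generators $R,L$ of the modular group have $q$-deformations $R_q,L_q$, whose powers are
\begin{equation}\label{powers}
R_q^a=\begin{pmatrix}q^a&[a]_q\\0&1\end{pmatrix},\qquad
L_q^a=\begin{pmatrix}q^a&0\\q[a]_q&1\end{pmatrix}.
\end{equation}
By \cite[Theorem 1]{LMG}, one has $[M\cdot x]_q=M_q\cdot[x]_q$ for every $M\in\PSL(2,\Z)$.

A \emph{word} is a nonempty product $W$ of the letters $R$ and $L$. If it has $N$ letters, we write
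$$
W_q=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad T=A+D,\qquad \det W_q=q^N.
$$

\begin{lem}\label{entries}
\textup{(i)} The polynomial $A$ is monic of degree $N$. Moreover $\deg C\le N$, $\deg B<N$, $\deg D<N$, $A(0)=C(0)=0$ and $D(0)=1$.

\textup{(ii)} One has $B(0)=1$ if $W$ starts with $R$, and $B(0)=0$ otherwise.

\textup{(iii)} If $W$ contains $L$, then $C$ is monic.
\end{lem}

\begin{proof}
All the statements follow by induction from
$$
R_qW_q=\begin{pmatrix}qA+C&qB+D\\C&D\end{pmatrix},\qquad
L_qW_q=\begin{pmatrix}qA&qB\\qA+C&qB+D\end{pmatrix}.\qedhere
$$
\end{proof}

\subsection{The discriminant}\label{disc}
We recall a classical description of the classes. Each class contains a purely periodic number $x=[\overline{a_1,\ldots,a_{2m}}]$, which is the attracting fixed point of
$$R^{a_1}L^{a_2}\cdots R^{a_{2m-1}}L^{a_{2m}}.$$
For $m$ minimal we call this the \emph{word of $x$}. It has $\ell(x)$ letters. In this way the classes correspond bijectively to the words, taken up to cyclic rotation, that contain both letters and are not proper powers. Hence the number of classes of length $N$ is asymptotic to $2^N/N$.

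A substitution in $\GL(2,\Z[q^{\pm1}])$ preserves the coprimality of the coefficients of a quadratic equation over $\Z[q^{\pm1}]$, and multiplies its discriminant by a power of $q$. So $K_x$ and $\Delta_x$ depend only on the class, and we assume from now on that $x$ is purely periodic.

Let $W$ be any positive power of the word of $x$, with $N$ letters. The series $[x]_q$ is fixed by $W_q$, so it solves $CX^2+(D-A)X-B=0$. The discriminant of this equation is
$$
\Pc=T^2-4q^N.
$$
It is monic of degree $2N$, with constant term $1$. It is not a square in $\Q[q]$, because $\Pc(1)=T(1)^2-4$ and $T(1)\ge3$. Being monic, it is not a square in $\C[q]$ either.

Let $G$ be the monic greatest common divisor of $B$, $C$ and $A-D$ in $\Q[q]$. As $A-D$ is monic with constant term $-1$, one has $G\in\Z[q]$ and $G(0)=\pm1$. Therefore
\begin{equation}\label{Delta}
\Delta_x=\Pc/G^2,\qquad h(x)=N-\deg G.
\end{equation}
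The number of zeros of odd order of $\Pc$, or equivalently of $\Delta_x$, is $2g(x)+2$.

\subsection{An invariant hermitian form}
Put
$$v=q^{1/2},\qquad z=v-v^{-1},\qquad w=q+q^{-1}=z^2+2,$$
and denote by a bar the substitution $v\mapsto v^{-1}$. To any word $W$ we attach
$$
\widehat W=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}
:=v^{-N}\begin{pmatrix}A&vB\\v^{-1}C&D\end{pmatrix},
\qquad t:=\Tr\widehat W=v^{-N}T.
$$
The map $W\mapsto\widehat W$ is multiplicative, $\det\widehat W=1$, and $\Pc=q^N(t^2-4)$. With
$$
\widehat R=\begin{pmatrix}v&1\\0&v^{-1}\end{pmatrix},\qquad
\widehat L=\begin{pmatrix}v&0\\1&v^{-1}\end{pmatrix},\qquad
\Theta=\begin{pmatrix}z&1\\-1&z\end{pmatrix},
$$
one checks on the two letters Squier's relation
\begin{equation}\label{squier}
\widehat W^{*}\,\Theta\,\widehat W=\Theta,
\end{equation}
where $*$ is the bar followed by transposition.

\begin{lem}\label{ident}
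Let $p=z\alpha+\gamma$. Then
$$
(1+z^2)\bar\gamma=\gamma+z(\alpha-\delta)-z^2\beta,\qquad
p-\bar p=zt,\qquad
p\bar p+z^2=(1+z^2)\gamma\bar\gamma .
$$
\end{lem}

\begin{proof}
The first row of $\widehat W^*\Theta=\Theta\widehat W^{-1}$ reads
$$z\bar\alpha-\bar\gamma=z\delta-\gamma,\qquad \bar\alpha+z\bar\gamma=\alpha-z\beta.$$
Eliminating $\bar\alpha$ gives the first identity. The left equation says that $\bar p=\gamma-z\delta$, which gives the second. Finally $\alpha\delta=1+\beta\gamma$ yields $p\bar p=\gamma\big(\gamma+z(\alpha-\delta)-z^2\beta\big)-z^2$.
\end{proof}

The second identity implies $\bar t=t$, which is the palindromicity of the traces proved in \cite{LMG}. Thus $t$ is a monic polynomial in $\Z[w]$ when $N$ is even, and $v+v^{-1}$ times such a polynomial when $N$ is odd.

\begin{lem}\label{arc}
Let $W$ be as in \S\ref{disc}. If $q+q^{-1}\in[-2,1)$, then $t\in[-2,2]$ and $\Delta_x(q)\ne0$.
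\end{lem}

\begin{proof}
These values of $q$ form an open arc of the unit circle. On this arc the bar is complex conjugation, $z$ is purely imaginary, and $|z|^2=2-w>1$. So $z^{-1}\Theta$ is hermitian and positive definite. By \eqref{squier}, the matrix $\widehat W$ is conjugate to some $V\in\SU(2)$, through a matrix that depends continuously on $v$. In particular $t\in[-2,2]$.

The squared moduli of the entries of $V-\frac t2\mathrm{Id}$ add up to $(4-t^2)/2$. Near a given point $q_0$ of the arc, we therefore have along the arc
$$
|\Pc|\ge c\,\big(|A-D|^2+|B|^2+|C|^2\big)
$$
for some $c>0$. Divide by $|G|^2$ and let $q$ tend to $q_0$. The polynomials $(A-D)/G$, $B/G$, $C/G$ have no common zero, so $\Delta_x(q_0)\neq0$.
\end{proof}

\subsection{Reduction modulo $2$ (proof of Theorem \ref{effective} (ii))}

\begin{lem}\label{mod2}
A word with $N$ letters is determined by $t$ and $C$ modulo $2$.
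\end{lem}

\begin{proof}
We work in the integral domain $\F_2[v^{\pm1}]$, where $\alpha-\delta=t$. We know $\gamma$, and the first identity of Lemma \ref{ident} gives $\beta$. Then $\alpha$ and $\delta$ are the roots of $X^2-tX+1+\beta\gamma$. By Lemma \ref{entries} (i), $\alpha$ is the one that contains $v^N$. So we know $W_q$ modulo $2$. Lemma \ref{entries} (ii) gives the first letter. We remove it by multiplying by its inverse, and repeat.
\end{proof}

Let now $W$ be the word of $x$. As it is not a proper power, its $N=\ell(x)$ cyclic rotations are distinct words. Their matrices are conjugate over $\Z[q^{\pm1}]$, so they have the same $t$. They also have the same $G$, because $G$ generates the smallest ideal of $\Q[q^{\pm1}]$ modulo which the matrix is scalar.

For each rotation, Lemma \ref{entries} (i) and \eqref{Delta} give $C=qGC_1$ with $C_1\in\Z[q]$ and $\deg C_1<h(x)$. This leaves at most $2^{h(x)}$ possibilities for $C$ modulo $2$. Lemma \ref{mod2} gives $\ell(x)\le2^{h(x)}$.

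\section{The Pell equation and the finiteness theorem}\label{secpell}

In this section $W$ is a power of the word of $x$ with an even number $2n$ of letters. Then $t\in\Z[w]$ is monic of degree $n$.

\subsection{The Pell equation}\label{pellsub}
Write
\begin{equation}\label{pell}
t^2-4=FE^2,\qquad \deg F=2e,
\end{equation}
where $F,E\in\Z[w]$ are monic and $F$ is squarefree. Then $K_x=\Q(q,\sqrt F)$ and $e\ge1$. We have $F(2)\ne0$. Each root of $F$ other than $-2$ gives two simple zeros in the variable $q$, while $w+2=(q+1)^2/q$. Hence
\begin{equation}\label{genus}
g(x)=2e-2\ \text{ if } F(-2)=0,\qquad g(x)=2e-1\ \text{ otherwise.}
\end{equation}

Differentiating \eqref{pell} shows that $E$ divides $tt'$, and so divides $t'$. Thus $t'=nE\omega$ with $\omega\in\Q[w]$ monic of degree $e-1$. The eigenvalue $\lambda=(t+E\sqrt F)/2$ of $\widehat W$ satisfies $\lambda+\lambda^{-1}=t$, whence Abel's identity \cite{Abel}
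\begin{equation}\label{abel}
\frac1n\,\frac{d\lambda}{\lambda}=\frac{\omega}{\sqrt F}\,dw .
\end{equation}
The degrees on the right side are controlled by the genus, however large $n$ is.

\begin{lem}\label{unit}
\textup{(i)} The field $K_x$ and the integer $n$ determine $t$.

\textup{(ii)} If $e=1$, then $F=(w-1)(w+3)$. In all cases $1\le e\le g(x)$.
\end{lem}

\begin{proof}
(i) The branch points of $K_x$ give the roots of $F$ other than $-2$. The parity of $\deg F$ then tells whether $-2$ is a root. So $K_x$ determines $F$.

The function $\lambda$ has no zero or pole on the affine curve $Y^2=F(w)$. It is asymptotic to $w^n$ at one point at infinity, and to $w^{-n}$ at the other. The quotient of two such functions is constant, equal to $1$. So $F$ and $n$ determine $\lambda$, and hence $t$.

(ii) Write $F=(w+k)^2-4l$ with $k,l\in\Q$ and $l\ne0$. The same argument gives $\lambda=\big((w+k+\sqrt F)/2\big)^n$. Taking norms, we get $l^n=1$. By Lemma \ref{arc}, $F\le0$ on $[-2,1]$, so $l=1$. Since $F\in\Z[w]$, the rational number $k$ has an integer square, and is an integer. The inequality on $[-2,1]$ now forces $k\in\{0,1\}$, and $F(2)\ne0$ excludes $k=0$. The last assertion follows from \eqref{genus}.
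\end{proof}

We now consider the compact set
$$\Sigma:=\{w\in\C:\ t(w)\in[-2,2]\}.$$

\begin{lem}\label{bounded}
The set $\Sigma$ contains $[-2,1]$. It lies in the disc $|w|<6$, and so do the roots of $F$ and of $\omega$.
\end{lem}

\begin{proof}
The first statement follows from Lemma \ref{arc}. If $|w|\ge6$, then $w=q+q^{-1}$ with $|q|\le1/5$. On row vectors,
$$
(y,1)R_q=(1+y)\Big(\frac{qy}{1+y},\,1\Big),\qquad (y,1)L_q=\big(q(1+y),\,1\big).
$$
Both induced maps send the disc $|y|\le1/4$ into itself. The map induced by $W_q$ has a fixed point there, so $W_q$ has an eigenvalue of modulus at least $(3/4)^{2n}>|q|^{n}$. Then $\widehat W$ has an eigenvalue of modulus greater than $1$, and $w\notin\Sigma$.

The roots of $F$ and of $t$ belong to $\Sigma$. The Gauss--Lucas theorem gives the statement for $\omega$.
\end{proof}

\subsection{Proof of Theorems \ref{effective} (i) and \ref{finite}}
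Put $\kappa=64\cdot169$. The main step is the following statement, proved in \S\ref{pffek}.

\begin{prop}\label{fekete}
Let $Z\subset\Sigma\setminus[-2,1)$ be a finite set of algebraic integers that is stable under Galois conjugation. Then $|Z|\le\kappa^{11e}$.
\end{prop}

Let $Z$ be the set of the numbers $q+q^{-1}$, where $q$ runs over the zeros of $\Delta_x$. It is Galois stable. It consists of roots of $t^2-4$, which are algebraic integers in $\Sigma$. It avoids $[-2,1)$ by Lemma \ref{arc}, and it does not contain $2$. So Proposition \ref{fekete} applies.

If $t^2-4$ has order $k\geq1$ at $\rho$, then $t'$ has order $k-1$ and $E$ has order $\lfloor k/2\rfloor$. Hence $k\le2+2\ord_\rho\omega$. Each $\rho\in Z$ comes from two values of $q$, at which $\Pc$ has order $k$. As $\Delta_x$ divides $\Pc$, we obtain
$$
h(x)\le\sum_{\rho\in Z}\ord_\rho(t^2-4)\le2|Z|+2(e-1)\le\kappa^{12e}.
$$
Since $\kappa^{12}<10^{50}$ and $e\le g(x)$, Theorem \ref{effective} (i) follows.

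Under the hypothesis of Theorem \ref{finite}, every branch point of $[x]_q$ in $\C$ is a zero of the given polynomial $\Pc$, so $2g(x)+2\le d$. Theorem \ref{effective} then bounds $\ell(x)$, and there are finitely many words of bounded length. This proves Theorem \ref{finite}.

\subsection{Proof of Proposition \ref{fekete}}\label{pffek}
We compare $Z$ with the equilibrium measure of $\Sigma$. The device of replacing points by small circles in the energy is taken from Favre and Rivera-Letelier \cite{FRL}. All the estimates must be independent of $n$.

Define a probability measure $\mu$ on $\Sigma$ by
$$
\int\psi\,d\mu=\frac1{n\pi}\int_0^\pi\sum_{t(w)=2\cos\theta}\psi(w)\,d\theta .
$$
Since $t$ is monic, its potential is
$$
U(w):=\int\log|w-w'|\,d\mu(w')=\frac1{n\pi}\int_0^\pi\log|t(w)-2\cos\theta|\,d\theta
=\frac1n\big|\log|\lambda(w)|\big|.
$$
It is continuous and vanishes exactly on $\Sigma$. Put $\varphi=\omega/\sqrt F$. By Lemma \ref{bounded},
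\begin{equation}\label{sup}
|\omega|\le13^e,\qquad |F|\le169^e\qquad\text{for }|w|\le7.
\end{equation}
By Cauchy's inequality, $\omega'$ and $F'$ satisfy the same bounds for $|w|\le6$.

\medskip\noindent
\textbf{Step 1}. Let $r=\kappa^{-2e}/10$. We find $w_0\in[-1,0]$ such that the disc $\mathbb D=\{|w-w_0|\le r\}$ satisfies
\begin{equation}\label{step1}
Z\cap\mathbb D=\emptyset,\qquad \mu\{|w-w_0|\le r/4\}\ge\kappa^{-5e}.
\end{equation}

The polynomial $\omega F$ is monic of degree $3e-1$. By Chebyshev's theorem on monic polynomials, there is $w_0\in[-1,0]$ with $|\omega(w_0)F(w_0)|\ge64^{-e}$. By \eqref{sup}, both $|\omega(w_0)|$ and $|F(w_0)|$ are at least $\kappa^{-e}$, and $|\varphi(w_0)|\ge\kappa^{-2e}$. On $\mathbb D$, the quotients $\omega/\omega(w_0)$ and $F/F(w_0)$ are within $1/10$ of $1$. So $\sqrt F$, $\lambda$ and $\varphi$ have holomorphic branches on $\mathbb D$, and
$$|\varphi/\varphi(w_0)-1|\le1/2.$$

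The real diameter of $\mathbb D$ lies in $[-2,1)$, so $|\lambda|=1$ on it. Moreover $F(w_0)<0$, so $\varphi(w_0)$ is purely imaginary. Integrating \eqref{abel} vertically, we get for $\xi+i\eta\in\mathbb D$
$$
U(\xi+i\eta)=\Big|\operatorname{Re}\int_0^\eta i\,\varphi(\xi+iy)\,dy\Big|\ge\tfrac12|\eta|\,|\varphi(w_0)|.
$$
Thus $\Sigma\cap\mathbb D$ is the real diameter, which does not meet $Z$. On this diameter $\mu$ has density $|t'|/(n\pi\sqrt{4-t^2})=|\varphi|/\pi$. The mass in \eqref{step1} is therefore at least $r|\varphi(w_0)|/(4\pi)\ge\kappa^{-5e}$.

\medskip\noindent
\textbf{Step 2}. We show that
\begin{equation}\label{step2}
U(w)\le\kappa^{2e^2}\sqrt\epsilon\qquad\text{if }\operatorname{dist}(w,\Sigma)\le\epsilon\le1.
\end{equation}

Let $\rho_1,\ldots,\rho_{2e}$ be the roots of $F$. The product of the numbers $|F'(\rho_j)|$ is a nonzero integer, and each of them is at most $169^e$. So each is at least $169^{-2e^2}$. If $\rho_j$ is a root nearest to $w$, then $|w-\rho_k|\ge|\rho_j-\rho_k|/2$ for all $k$, whence
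$$|F(w)|\ge4^{-e}\,169^{-2e^2}\,|w-\rho_j|.$$
For $|w|\le7$ it follows that
$$
|\varphi(w)|\le26^e\,169^{e^2}\sum_{j=1}^{2e}|w-\rho_j|^{-1/2}.
$$
Each term of the sum has integral at most $3\sqrt\epsilon$ over a segment of length at most $\epsilon$. Integrate \eqref{abel} along a shortest segment from $\Sigma$ to $w$, with a continuous branch of $\sqrt F$. This gives $U(w)\le6e\cdot26^e\,169^{e^2}\sqrt\epsilon$, which implies \eqref{step2}.

\medskip\noindent
\textbf{Step 3}. Consider the energy
$$I(\sigma)=-\iint\log|w-w'|\,d\sigma(w)\,d\sigma(w').$$
It is nonnegative when $\sigma$ is the difference of two compactly supported positive measures of finite energy and equal mass \cite[Lemma I.1.8]{ST}. The Cauchy--Schwarz inequality therefore holds for such signed measures.

Suppose that $Z\ne\emptyset$, and take $\epsilon=\kappa^{-26e^2}<r/2$. Let $\nu$ be the average of the uniform probability measures on the circles of radius $\epsilon$ centered at the points of $Z$. The mean of $\log|w-w'|$ over two such circles, with centers $\rho$ and $\rho'$, equals $\log\epsilon$ if $\rho=\rho'$. Otherwise it is at least $\log|\rho-\rho'|$, by subharmonicity. The product $\prod_{\rho\ne\rho'}|\rho-\rho'|$ is a positive integer, so $I(\nu)\le|Z|^{-1}\log(1/\epsilon)$. Since $I(\mu)=0$, we deduce from \eqref{step2} that
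\begin{equation}\label{upper}
I(\mu-\nu)=I(\nu)+2\int U\,d\nu\le\frac{26e^2\log\kappa}{|Z|}+2\kappa^{-11e^2}.
\end{equation}

Let $\sigma$ be the uniform probability measure on $|w-w_0|=r/2$ minus the one on $|w-w_0|=r/4$. Its potential $\psi(w)=\int\log|w-w'|\,d\sigma(w')$ is nonnegative. It equals $\log2$ on the smaller disc and vanishes outside the larger one, and $I(\sigma)=\log2$. By \eqref{step1},
$$\int\psi\,d\nu=0,\qquad \int\psi\,d\mu\ge\kappa^{-5e}\log2.$$
The inequality $\big(\int\psi\,d(\mu-\nu)\big)^2\le I(\sigma)I(\mu-\nu)$ now gives
$$I(\mu-\nu)\ge\kappa^{-10e}\log2.$$
Comparing with \eqref{upper} and using $\log2-2/\kappa>1/2$, we obtain
$$|Z|\le52e^2(\log\kappa)\,\kappa^{10e}\le\kappa^{11e}.$$
This completes the proof.

\section{Linear bounds for the genus}\label{seclin}

In this section $W$ is the word of $x$, $N=\ell(x)$ and $g=g(x)$.

\subsection{Periods with a fixed number of terms (proof of Theorem \ref{linear} (i))}
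We apply Liouville's argument to the logarithmic derivative of an eigenvalue. Let $\Lambda\in1+q\Z[[q]]$ be the root of $X^2-TX+q^N$ with constant term $1$. Then $\Lambda\equiv T$ modulo $q^N$.

Apply \S\ref{pellsub} to $W^2$, for which $n=N$ and $\lambda^{\pm1}=q^{-N}\Lambda^2$. By \eqref{abel}, the series $y=-N+2q\Lambda'(q)/\Lambda(q)$ satisfies
\begin{equation}\label{logder}
\Phi\,y^2=\Omega^2,\qquad \Phi=q^{2e}F(w),\quad \Omega=Nq^e(q-q^{-1})\,\omega(w).
\end{equation}
Here $\Phi$ and $\Omega$ are polynomials in $q$ of degrees $4e$ and $2e$, and $\Phi$ is not a square.

Let $b$ be one of the exponents $a_1,\ldots,a_{2m}$. Let $S$ be the sum of the exponents smaller than $b$, and let $k\le2m$ be the number of the others. For $a\ge b$, formula \eqref{powers} gives
$$
(1-q)R_q^a\equiv\begin{pmatrix}0&1\\0&1-q\end{pmatrix},\qquad
(1-q)L_q^a\equiv\begin{pmatrix}0&0\\q&1-q\end{pmatrix}\pmod{q^b}.
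$$
Hence $\Lambda\equiv V/(1-q)^k$ modulo $q^b$, where $V$ is a polynomial with $V(0)=1$ and $\deg V\le S+k$. It follows that
$$
y\equiv-N+\frac{2qV'}{V}+\frac{2kq}{1-q}=\frac{Y}{(1-q)V}\pmod{q^b},
$$
for a polynomial $Y$ of degree at most $S+k+1$.

By \eqref{logder}, the polynomial $\Phi Y^2-\Omega^2(1-q)^2V^2$ is divisible by $q^b$. It is nonzero, since $\Phi$ is not a square. Its degree is at most $4e+2(S+k+1)$, and $4e\le2g+4$ by \eqref{genus}. With $c=g+2m+3$ we conclude that
$$b\le2S+2c.$$
Let $S_j$ be the sum of the $j$ smallest exponents, with $S_0=0$. The last inequality gives $S_j+c\le3(S_{j-1}+c)$. Therefore $N=S_{2m}\le9^mc$.

\subsection{Almost all classes (proof of Theorem \ref{linear} (ii))}
We count words through their traces modulo $2$. We use the standard divisor bound: a nonzero polynomial of degree $O(N)$ over $\F_2$ has at most $2^{o(N)}$ divisors.

\begin{lem}\label{fiber}
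Among the words with $N$ letters that contain $L$, at most $2^{N/2+o(N)}$ have a given $t$ modulo $2$.
\end{lem}

\begin{proof}
We use Lemma \ref{ident} modulo $2$. The exponents of $v$ in $p$ belong to the set $\{-N-1,-N+1,\ldots,N+1\}$. Since $p-\bar p=zt$ is given, $p$ is determined by its terms of nonnegative exponent. This leaves at most $2^{(N+3)/2}$ choices.

By Lemma \ref{entries} (iii), $\gamma$ is nonzero modulo $2$. So $p\bar p+z^2$ is a nonzero multiple of $C$ in $\F_2[q^{\pm1}]$. Given $p$, the divisor bound leaves $2^{o(N)}$ choices for $C$, including the choice of a power of $q$. Lemma \ref{mod2} concludes.
\end{proof}

\begin{lem}\label{few}
The words of the classes with $\ell(x)=N$ and $g(x)\le(1-\varepsilon)N$ give at most $2^{N/2-\varepsilon N/8+o(N)}$ values of $t$ modulo $2$.
\end{lem}

\begin{proof}
Put $u=w+2$ and $n=\lfloor N/2\rfloor$. According to the parity of $N$, one has $t=f(u)$ or $t=(v+v^{-1})f(u)$, with $f\in\Z[u]$ monic of degree $n$. In both cases $t^2-4\in\Z[u]$ is monic of degree $N$. Let $E^2$ be its largest monic square factor, and let $i=\deg E$. Counting branch points as in \eqref{genus} gives $2g+2\ge2(N-2i-1)$. Therefore
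$$i\ge i_0:=\varepsilon N/2-1.$$

Suppose that $N$ is even. The polynomials $f-2$ and $f+2$ are coprime over $\Q$. So one of them is divisible by the square of a monic integer polynomial of some degree $j\ge i_0/2$. The number of possible $f$ modulo $2$ is then at most
$$\sum_{j\ge i_0/2}2^j\,2^{n-2j}\le2^{n+1-i_0/2},$$
which is enough.

Suppose that $N$ is odd. Then $E$ divides $uf^2-4$ and its derivative $f(f+2uf')$, and it is coprime to $f$ over $\Q$. So $E$ divides $f+2uf'$, and hence also $u^3f'^2-1$. These divisibilities hold in $\Z[u]$, because $E$ is monic. Modulo $2$ we obtain
$$
f=EQ,\qquad E\mid u^3f'^2+1,
$$
with $Q$ monic of degree $n-i$. Over $\F_2$ the polynomial $u^3f'^2+1$ is coprime to its derivative $u^2f'^2$, so $E$ is squarefree modulo $2$. We distinguish two ranges of $i$.

If $i\le3n/4$, choose $E$ in $2^i$ ways. The congruence $u^3E'^2Q^2\equiv1$ determines $Q^2$ modulo $E$. As $E$ is squarefree, it determines $Q$ modulo $E$. This gives at most $2^{\max(i,\,n-i)}$ polynomials $f$.

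If $i>3n/4$, choose $f'$ first. It contains only even powers of $u$, so there are at most $2^{(n+1)/2}$ choices. There are then $2^{o(N)}$ choices for $E$ by the divisor bound, and at most $2^{n/4}$ choices for $Q$.

Summing over $i$, we get at most $2^{o(N)}(2^{n-i_0}+2^{3n/4})$ polynomials, which is again enough.
\end{proof}

By the two lemmas, at most $2^{N-\varepsilon N/8+o(N)}$ classes of length $N$ have genus at most $(1-\varepsilon)N$. The total number of classes of length $N$ is asymptotic to $2^N/N$. Theorem \ref{linear} (ii) follows.

\section{Metallic numbers and examples}\label{secex}

\subsection{Proof of Theorem \ref{metal}}
Suppose that $K_x=K_y$. Choose even powers of the words of $x$ and $y$ with the same number $N$ of letters. By Lemma \ref{unit} (i) they have the same trace $T$. Up to rotation, each of them is a product of some number $k\ge2$ of blocks
$$
L_q^{a'}R_q^{a}=\begin{pmatrix}q^{a+a'}&q^{a'}[a]_q\\[3pt]q^{a+1}[a']_q&1+q[a]_q[a']_q\end{pmatrix}.
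$$
Let $b$ be the smallest exponent in such a product, and let $s\ge1$ be the number of its occurrences. In the expansion of the trace, every term other than the product of the lower right entries is divisible by $q^{2b+1}$. Hence
$$
T\equiv\Big(1+\frac{q}{(1-q)^2}\Big)^{k}-s\,q^{b+1}\pmod{q^{b+2}}.
$$
So $k$ is the coefficient of $q$ in $T$. The first term where $T$ differs from the $k$-th power above then gives $b$. Thus the mean $N/2k$ and the minimum $b$ are the same for $x$ and $y$. If both are equal to $a$, then every exponent is $a$, and the word is $R^aL^a$. This proves (i).

Lemma \ref{unit} (ii) gives $g(x)\ge1$. Together with \eqref{genus}, it shows that $g(x)=1$ exactly when $F=(w-1)(w+3)$. This is the polynomial of the golden ratio $[1,1,\ldots]$, whose word $RL$ has $t=w+1$. So (ii) follows from (i).

\subsection{Examples}

\begin{ex}
Written in the variable $w$, the computations of \cite{LMG} give the following values.
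$$
\begin{array}{c|c|c|l|c}
x&\text{word}&\ell(x)&\quad F&g(x)\\\hline
(1+\sqrt5)/2&RL&2&(w-1)(w+3)&1\\
1+\sqrt3&R^2L&3&(w+2)(w^3+2w^2-4)&2\\
1+\sqrt2&R^2L^2&4&(w+2)(w-1)(w^2+w+2)&2\\
2+\sqrt5&R^4L^4&8&(w+2)(w-1)(w^4+w^3-2w^2+4)&4
\end{array}
$$
The first and last numbers generate the same number field, but different function fields.
\end{ex}

\begin{ex}
For $x=[a,a,\ldots]$ one has
$$
R_q^aL_q^a=\begin{pmatrix}q^{2a}+q[a]_q^2&[a]_q\\q[a]_q&1\end{pmatrix},\qquad G=[a]_q .
$$
So $h(x)=a+1$ and $g(x)\le a=\ell(x)/2$. The asymptotic equality $g(x)\sim\ell(x)$ therefore fails on some infinite families.
\end{ex}

\begin{rem}
The number of classes with a given field, although finite, is not uniformly bounded. For every $k$, Horowitz \cite{Hor} found $k$ pairwise nonconjugate elements of the free group of rank two with equal traces in every representation in $\mathrm{SL}(2,\C)$. Apply this to the free subgroup $\langle R^2,L^2\rangle$, of index $6$ in $\PSL(2,\Z)$. We get at least $k/6$ conjugacy classes of $\PSL(2,\Z)$ with the same $t$. They are hyperbolic when $k>12$, since the trace $v^j+v^{-j}$ of $\widehat R^{j}$ determines $|j|$. Their attracting fixed points lie in distinct classes, and all have the field $\Q(q,\sqrt{t^2-4})$.
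\end{rem}

For arbitrary $x$, Theorem \ref{effective} gives a lower bound for $g(x)$ only of order $\log\log\ell(x)$. Theorem \ref{linear} supports the following statement, which we leave open.

\begin{conj}
There is a constant $c>0$ such that $g(x)\ge c\,\ell(x)$ for every real quadratic irrational $x$.
\end{conj}

\end{document}
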